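\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\mfk}{\mathfrak k}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mfS}{\mathfrak S}
\newcommand{\mfgl}{\mathfrak{gl}}
\newcommand{\mfsl}{\mathfrak{sl}}
\newcommand{\mfst}{\mathfrak{st}}
\newcommand{\mcH}{\mathcal H}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Cyc}{Cyc}
\DeclareMathOperator{\Sym}{Sym}
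\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Homology of $\mfgl_{m|n}$ and $\mfsl_{m|n}$ over $\Z/2\Z$-graded algebras:\\ stability and periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital associative superalgebra over a field of characteristic zero, and let $m\ge n\ge1$. We prove a Loday--Quillen--Tsygan theorem for $\mfgl_{m|n}(A)$: in degrees below $m+n$, its homology is freely generated by the cyclic homology of $A$. This range is sharp for all $m$ and $n$. Beyond it we find a periodicity: up to degree $2m$, the obstructions to stability for $\mfgl_{m|n}(A)$ are those for $\mfgl_{m-n}(A)$, shifted by $2n$. We compute the first obstruction for every $A$. For smooth commutative $A$, the unstable classes of degree $m+n$ are the exact $(m-n+1)$-forms. These results come from a spectral sequence valid in all degrees. We also determine the stable homology of $\mfsl_{m|n}(A)$ and of the Steinberg Lie superalgebra, and we show that the exceptional central extension of $\mfsl_{2|2}(A)$ begins an infinite family.
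\end{abstract}

\section{Introduction}

The kernel of the universal central extension of a perfect Lie algebra is its second homology group. For matrices over an associative algebra $A$, Kassel and Loday \cite{KL} identified this group with the cyclic homology group $\HC_1(A)$. In characteristic zero this is one degree of a much larger statement. By the theorem of Loday--Quillen \cite{LQ} and Tsygan \cite{Ts}, the homology of $\mfgl_\infty(A)$ is the free graded commutative algebra
$$\mcH_*(A)=\Sym\Big(\bigoplus_{i\ge0}\HC_i(A)[i+1]\Big).$$
Loday and Quillen also treated matrices of finite size. The homology of $\mfgl_m(A)$ is stable in degrees below $m$. The first obstruction to stability lies in degree $m+1$, and for commutative $A$ it is $\Omega_A^m/d\Omega_A^{m-1}$, an additive analogue of a Milnor $K$-group. Their method allows $A$ to be graded (see \cite{GGHZ}).

Less is known for supermatrices. Central extensions of basic classical Lie superalgebras over commutative algebras were found in \cite{IK}. For an associative algebra $A$, the universal central extension of $\mfsl_{m|n}(A)$ was determined in \cite{MP} and \cite{CGS}, and $\mfsl_n$ over a superalgebra was treated in \cite{CG}. Chen and Sun \cite{CS} combined the two settings (see also \cite{GL}). They showed that the kernel is again $\HC_1(A)$ when $m+n\geq5$ or $(m|n)=(2|1),(3|1)$, and that for $\mfsl_{2|2}(A)$ it also contains two copies of the largest supercommutative quotient $A_{\rm ab}$ of $A$. In higher degrees, the case of the ground field was settled by Fuks and Leites \cite{FL}; see \cite{Fe} for recent work on $\mfsl_{n|n}$ and $\mathfrak{psl}_{n|n}$. We know of no earlier result above degree two for general $A$ and finite $m,n\ge1$. The difficulty lies in the first step of \cite{LQ}, where complete reducibility is used to replace the chain complex by its coinvariants. For $\mfgl_{m|n}$ this step changes the homology.

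In this paper we work over a field of characteristic zero, with $m\ge n$ and $\delta=m-n$. We first define a supertrace map $\theta:H_*(\mfgl_{m|n}(A))\to\mcH_*(A)$ and its relative groups $R^{m|n}_*(A)$. We then measure the failure of complete reducibility on tensor modules, and obtain a spectral sequence for the homology of $\mfgl_{m|n}(A)$ in all degrees (Theorem \ref{ss}). It yields the periodicity
$$R_k^{m|n}(A)\cong R_{k-2n}^{\delta|0}(A),\qquad k\le 2m$$
(Theorem \ref{per}). In particular $\theta$ is bijective in degrees below $m+n$ and surjective in degree $m+n$ (Theorem \ref{lqt}). Next we compute the first obstruction $R^{m|n}_{m+n+1}(A)$. It is the additive Milnor $K$-group of weight $\delta+1$ if $m>n$, and it is $A/([A,A]+A[A,[A,A]])$ if $m=n\ge1$ (Theorems \ref{milnor} and \ref{equal}). Thus the dimension $m+n$ decides where stability fails, and the superdimension $m-n$ decides how it fails. For smooth commutative $A$ and $n\ge1$ we obtain an exact sequence
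$$0\to d\Omega_A^{m-n}\to H_{m+n}(\mfgl_{m|n}(A))\to\mcH_{m+n}(A)\to0,$$
so the stable range is sharp (Theorem \ref{smooth}). Finally we pass to $\mfsl_{m|n}(A)$ and to the Steinberg Lie superalgebra (Theorems \ref{sl} and \ref{st}). For every $n\geq 2$, two extra copies of $A_{\rm ab}$ appear in $H_n(\mfsl_{n|n}(A))$. The case $n=2$ is the exception found in \cite{CS}.

\section{Review of homology and tensor modules}

Let $K$ be a field of characteristic zero. All vector spaces are $\Z/2\Z$-graded. In a complex, interchanging elements $x,y$ of degrees $p,q$ produces the sign $(-1)^{pq+|x||y|}$. We write formulas for even elements and extend them by this sign rule. The shift $X[1]$ raises degrees by one, and $\Sym X$ is the free graded commutative algebra on a complex $X$. Thus $\Sym^p(U[1])$ is $\Lambda^pU$ in degree $p$, and $H_*(\Sym X)=\Sym H_*(X)$. A chain map is \textit{$c$-connected} if its cone has no homology in degrees $\le c$. Equivalently, it is bijective on $H_k$ for $k<c$ and surjective on $H_c$.

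For a Lie superalgebra $\mfk$ and a $\mfk$-module $N$, let $C_*(\mfk;N)=\Sym(\mfk[1])\ot N$ be the Chevalley--Eilenberg complex. The natural action of $\mfk$ on it is trivial on homology. We omit $N$ when $N=K$, and then $C_*(\mfk)$ is a differential graded coalgebra.

Let $V=V_{\bar0}\oplus V_{\bar1}=K^{m|n}$ and $\g=\mfgl(V)$. Reversing the parity of $V$ does not change $\End V$, so we always assume $m\ge n\ge0$, and we put $\delta=m-n$. We have $\g=\g_{-1}\oplus\g_0\oplus\g_1$, where
$$\g_{-1}=\Hom(V_{\bar0},V_{\bar1}),\qquad \g_0=\mfgl_m\oplus\mfgl_n,\qquad \g_1=\Hom(V_{\bar1},V_{\bar0}).$$
The theorem of Fuks and Leites (\cite{FL}, \cite[\S2.6]{Fu}) says that the inclusion $\mfgl_m\subset\g$ induces an isomorphism
\begin{equation}\label{fuks}
H^*(\g)\cong H^*(\mfgl_m).
\end{equation}
The right side is an exterior algebra on generators of degrees $1,3,\dots,2m-1$.

For a partition $\la$ of $p$, let $S^\la$ be the corresponding simple module of the symmetric group $\mfS_p$, let $e_\la\in K[\mfS_p]$ be its central idempotent, and let $\bS_\la$ be the Schur functor. Put
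$$j(\la)=\#\{i\ge1\mid \la_{\delta+i}\ge i\}.$$
Then $j(\la)\ge j$ if and only if $\la$ contains the rectangle $(j^{\delta+j})$. In particular,
\begin{equation}\label{size}
j(\la)\ge j\quad\Longrightarrow\quad|\la|\ge j(\delta+j).
\end{equation}
We use the following results of Sergeev \cite{Se} and Berele--Regev \cite{BR}. The space $\bS_\la(K^{\delta+j|j})$ is nonzero exactly when $j(\la)\le j$. The $\g$-modules $L_\la=\bS_\la(V)$ with $j(\la)\le n$ are simple, their endomorphisms are scalars, and there are no nonzero homomorphisms of either parity between distinct ones. Finally,
\begin{equation}\label{sw}
V^{\ot p}=\bigoplus_{|\la|=p,\ j(\la)\le n}L_\la\ot S^\la .
\end{equation}

\section{The Lie superalgebra $\mfgl_{m|n}(A)$ and cyclic homology}

Let $A$ be a unital associative $K$-superalgebra. We write $\mfgl_{m|n}(A)$, or $\g(A)$, for the graded tensor product $\End V\ot A$ with its supercommutator, and we put $\str(x\ot a)=\str(x)a$. The map $E_{ij}(a)\mapsto(-1)^{|j||a|}E_{ij}\ot a$ identifies the matrix superalgebra and the supertrace of \cite{CS} with these.

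Let $\Cyc(A)$ be Connes' complex shifted by one. So $\Cyc_p(A)=(A[1]^{\ot p})_{\Z/p\Z}$ for $p\ge1$, the differential is
$$\partial(a_1,\dots,a_p)=\sum_{i=1}^{p-1}(-1)^{i-1}(a_1,\dots,a_ia_{i+1},\dots,a_p)+(-1)^{p-1}(a_pa_1,a_2,\dots,a_{p-1}),$$
and $H_p(\Cyc(A))=\HC_{p-1}(A)$. Put $D(A)=\Sym\Cyc(A)$. Its homology is $\mcH_*(A)$. Decomposing permutations into cycles gives
$$D_p(A)=(K[\mfS_p]\ot A[1]^{\ot p})_{\mfS_p}=\bigoplus_{|\la|=p}D_\la(A),\qquad D_\la(A)=(e_\la K[\mfS_p]\ot A[1]^{\ot p})_{\mfS_p},$$
where $\mfS_p$ acts on its group algebra by conjugation. Let $D^{(j)}(A)$ be the sum of the $D_\la(A)$ with $j(\la)\le j$.

We have $C_p(\g(A))=(\End(V^{\ot p})\ot A[1]^{\ot p})_{\mfS_p}$. Hence the map
$$\tau:\End(V^{\ot p})\to K[\mfS_p],\qquad \tau(T)=\sum_\sigma\str(\sigma^{-1}T)\,\sigma$$
induces a map $\theta:C_*(\g(A))\to D(A)$. The coefficient of $\sigma$ in $\tau(x_1\ot\cdots\ot x_p)$ is the product of the supertraces $\str(x_{i_1}\cdots x_{i_k})$ over the cycles $(i_1\cdots i_k)$ of $\sigma$. So $\theta$ is the coalgebra map whose component in $\Cyc(A)$ is antisymmetrization followed by the generalized supertrace. These two maps commute with the differentials \cite[\S\S1.2, 10.2]{L}; the verification uses only associativity and the cyclicity of the trace, and is the same under the sign rule. Therefore $\theta$ is a map of differential graded coalgebras. It is compatible with enlarging $V$.

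For the last section we need certain coefficients. Let $\mfa=A/([A,A]+K1)$, regarded as an abelian Lie superalgebra, and let $N$ be an $\mfa$-module. Then $\g(A)$ acts on $N$ through $\str$, and the subalgebra $\g=\g\ot1$ acts trivially. Add to the differential of $D(A)\ot N$ the term which removes one factor $a\in\Cyc_1(A)$, in all possible ways, and applies it to $N$. Call the result $D(A;N)$. Since $\theta$ is a coalgebra map with component $\str$ in $\Cyc_1(A)$, it extends to a chain map
$$\theta:C_*(\g(A);N)\to D(A;N).$$

\begin{defn}
The \textit{obstruction group} $R^{m|n}_k(A;N)$ is the $k$th homology of the cone of $\theta$.
\end{defn}

For $N=K$ we thus have a long exact sequence
\begin{equation}\label{les}
\cdots\to H_k(\g(A))\xrightarrow{\ \theta\ }\mcH_k(A)\xrightarrow{\ \rho\ }R^{m|n}_k(A)\to H_{k-1}(\g(A))\to\cdots.
\end{equation}
We abbreviate $C=C_*(\g(A);N)$, $D=D(A;N)$ and $D^{(j)}=D^{(j)}(A)\ot N$. By \eqref{sw},
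\begin{equation}\label{dec}
C_p=\bigoplus_{\la,\mu}\Hom(L_\mu,L_\la)\ot\big(\Hom(S^\mu,S^\la)\ot A[1]^{\ot p}\big)_{\mfS_p}\ot N
\end{equation}
as a $\g$-module, where $\la,\mu$ run over the partitions of $p$ with $j(\la),j(\mu)\le n$. The next lemma is the part of the argument of \cite{LQ} that carries over unchanged.

\begin{lem}\label{coinv}
The map $\theta$ identifies the complex of coinvariants $C_\g$ with $D^{(n)}$, and the coinvariants of the summand $\la=\mu$ of \eqref{dec} with $D_\la(A)\ot N$. Every $D^{(j)}$ is a subcomplex of $D$.
\end{lem}

\begin{proof}
The space $\Hom(L_\mu,L_\la)_\g$ is dual to $\Hom_\g(L_\la,L_\mu)$. So it is zero for $\la\ne\mu$, and the supertrace identifies it with $K$ for $\la=\mu$. For $x\in\End L_\la$ and $u\in\End S^\la$ we have $\tau(x\ot u)=\str(x)\sum_\sigma\tr(\sigma^{-1}u)\sigma$. By Fourier inversion, the last sum defines an isomorphism $\End S^\la\to e_\la K[\mfS_p]$. This proves the first assertion. Applying it to $K^{\delta+j|j}$ gives the second.
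\end{proof}

\section{Relative cohomology of tensor modules}

In this section we compute the relative cohomology of the modules in \eqref{dec}. It is the cohomology of the complex
$$C^*(\g,\g_0;M)=\Hom_{\g_0}(\Lambda(\g_{-1}\oplus\g_1),M).$$
Brackets of odd elements lie in $\g_0$, so the differential involves only the action on $M$. In particular $P=H^*(\g,\g_0;K)$ is the ring of $\g_0$-invariant polynomials in $(x_-,x_+)\in\g_{-1}\oplus\g_1$. Define $c_i\in P$, of degree $2i$, by
$$\det\nolimits_{V_{\bar1}}(1+t\,x_-x_+)=1+c_1t+\dots+c_nt^n .$$
Since $m\ge n$, the $c_i$ are algebraically independent.

We start from the analogue of Kostant's formula due to Cheng and Zhang \cite{CZ} (see also \cite{CKL}). We include a short proof of the form that we need.

\begin{lem}\label{kostant}
Let $j(\la)\le n$ and $r=n-j(\la)$. Then $H_b(\g_{-1};L_\la)\cong H^b(\g_1;L_\la)$ as $\g_0$-modules. This module is a direct sum of absolutely simple modules, indexed by the partitions of $b$ with at most $r$ parts. As $\la$ and $b$ vary, no simple module occurs twice.
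\end{lem}

\begin{proof}
Replace $V_{\bar1}$ by an arbitrary superspace $E$. The two standard complexes become
$$\Lambda(V_{\bar0}^*\ot E)\ot\bS_\la(V_{\bar0}\oplus E),$$
with differentials built from permutations of tensor factors and the pairing of $V_{\bar0}$ with its dual. They are complexes of polynomial functors of $E$. So their homology in each degree is a sum of functors $\bS_\alpha(V_{\bar0})\ot\bS_\beta(E)$, where $\alpha$ is a dominant integral weight of $\mfgl_m$ and $\beta$ is a partition. The multiplicities can be read off from an even space $E$ of large dimension.

For such $E$, Kostant's theorem \cite{Ko} gives the same answer for both complexes. Put $\ell_i=\la_i-i$. There is one summand for each set $T=\{t_1<\dots<t_m\}$ of positive integers. It lies in degree $\sum_a(t_a-a)$, and
$$\alpha_a=\ell_{t_a}+a,\qquad \beta_i=\ell_{s_i}+m+i,$$
where $s_1<s_2<\cdots$ is the complement of $T$. The pair $(\alpha,\beta)$ determines the strictly decreasing sequence $(\ell_i)$ and the set $T$.

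Now take $E=V_{\bar1}$. Then $\bS_\beta(E)\ne0$ exactly when $\beta_1\le n$, and these $\mfgl_n$-modules are absolutely simple and distinct. The condition $\beta_1\le n$ reads $\ell_{s_1}<-\delta$. We have $\ell_i\ge-\delta$ exactly for $i\le\delta+j(\la)=m-r$. So the condition says that $T$ contains $1,\dots,m-r$. The last $r$ numbers $t_a-a$ then form an arbitrary partition with at most $r$ parts.
\end{proof}

The dimensions in the next proposition can also be obtained from Brundan's work \cite{B}. What we need is the $P$-module structure. We find it by restriction to $\mfgl_{r|r}$, in the spirit of \cite{DS}.

\begin{prop}\label{ext}
We have $P=K[c_1,\dots,c_n]$. Let $j(\la),j(\mu)\le n$ and $r=n-j(\la)$. As $P$-modules,
$$H^*(\g,\g_0;\Hom(L_\mu,L_\la))\cong\begin{cases}P/(c_{r+1},\dots,c_n)&\text{if }\la=\mu,\\ 0&\text{if }\la\ne\mu.\end{cases}$$
\end{prop}

\begin{proof}
Write the cochain complex as
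$$\Hom_{\g_0}\big(\Lambda\g_{-1}\ot L_\mu,\ \Hom(\Lambda\g_1,L_\la)\big).$$
Let $z\in\g_0$ be the projection onto $V_{\bar0}$; it acts on $\g_{\pm1}$ by $\pm1$. Grade the complex by the eigenvalue of $z$ on the source $\Lambda\g_{-1}\ot L_\mu$. The differential has four terms. The actions of $\g_{-1}$ on $L_\mu$ and of $\g_1$ on $L_\la$ preserve the grading. The actions of $\g_1$ on $L_\mu$ and of $\g_{-1}$ on $L_\la$ both lower it by one. The complex is finite dimensional in each degree, and $\g_0$ acts semisimply on the source and the target. So there is a convergent spectral sequence with first page
$$\bigoplus_{a,b}\Hom_{\g_0}\big(H_a(\g_{-1};L_\mu),H^b(\g_1;L_\la)\big),$$
the total degree being $a+b$. By Lemma \ref{kostant} this page is zero if $\la\ne\mu$. If $\la=\mu$, only terms with $a=b$ occur. Then the spectral sequence degenerates, and the cohomology has Poincar\'e series
\begin{equation}\label{series}
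\prod_{i=1}^r(1-t^{2i})^{-1}.
\end{equation}
Taking $\la=\emptyset$ gives $P=K[c_1,\dots,c_n]$.

For general $\la$, write $V=V'\oplus V''$ with $V'=K^{r|r}$ and $V''=K^{\delta+j(\la)|j(\la)}$, and put $\g'=\mfgl(V')$. The space $\bS_\la(V'')$ is nonzero, and it is a direct summand of the $\g'$-module $L_\la$ on which $\g'$ acts trivially. A diagonal matrix coefficient of this summand is a $\g'$-homomorphism $\End L_\la\to K$ sending $\id$ to $1$. Together with restriction it gives a $P$-linear map
$$H^*(\g,\g_0;\End L_\la)\to H^*(\g',\g'_0;K)=P/(c_{r+1},\dots,c_n).$$
It sends $\id$ to $1$, so it is surjective. By \eqref{series} it is bijective.
\end{proof}

\section{Homology of $\mfgl_{m|n}(A)$}

We now construct a substitute for the complex of coinvariants. Let $M$ be a direct sum of finite dimensional $\g$-modules that are semisimple over $\g_0$. The relative chain complex is $C_*(\g,\g_0;M)=(\Lambda(\g_{-1}\oplus\g_1)\ot M)_{\g_0}$, with differential $\partial_\g$. Its zeroth homology is $M_\g$. Its dual is $C^*(\g,\g_0;M^*)$, and $P$ acts on it by contraction, the transpose of multiplication. Thus $c_i$ lowers degrees by $2i$ and commutes with $\partial_\g$.

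We remove the classes $c_i$ by a Koszul complex. Let $Y=\Lambda(y_1,\dots,y_n)$, with $y_i$ of degree $2i-1$. It has the monomial basis $y_I$, for $I\subset\{1,\dots,n\}$, and $y_I$ has degree $\|I\|=\sum_{i\in I}(2i-1)$. Define
$$F(M)=Y\ot C_*(\g,\g_0;M),\quad\text{with differential } \partial_\g+\kappa,\quad\kappa=\sum_{i=1}^ny_i\ot c_i.$$

\begin{lem}\label{koszul}
Let $M=\Hom(L_\mu,L_\la)$, with $j(\la),j(\mu)\le n$. The homology of $\kappa$ on $Y\ot H_*(\g,\g_0;M)$ is zero if $\la\ne\mu$. If $\la=\mu$, it is the quotient of $Y\ot M_\g$ by the subspaces $y_I\ot M_\g$ with $I\ne\emptyset$ and $j(\la)\le n-\min I$. In particular $H_*(F(K))=K$.
\end{lem}

\begin{proof}
We dualize Proposition \ref{ext}. This settles the case $\la\ne\mu$. Let $\la=\mu$ and $r=n-j(\la)$. Our complex is then the tensor product of the complexes $\Lambda(y_i)\ot K[c_i]^\vee$ for $i\le r$, where $\vee$ is the graded dual, and of the spaces $\Lambda(y_i)$ for $i>r$. Each factor of the first kind has homology $K$, in degree zero. So every class is represented in $Y\ot M_\g$, and $y_I$ survives exactly when all elements of $I$ exceed $r$. For the last assertion take $\la=\mu=\emptyset$, in which case $\partial_\g=0$.
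\end{proof}

Let $F(C)$ be the total complex obtained by applying $F$ to $C=C_*(\g(A);N)$. There are chain maps
$$C\xrightarrow{\ \iota\ }F(C)\xrightarrow{\ \pi\ }C_\g=D^{(n)}.$$
Here $\iota$ is the projection onto $C_{\g_0}=1\ot C_0(\g,\g_0;C)$. The map $\pi$ is the natural projection on this summand and is zero on all the others. By Lemma \ref{coinv}, $\pi\iota=\theta$.

\begin{lem}\label{model}
The map $\iota$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Consider the spectral sequence of the double complex $F(C)$ that starts with the differential of $C$. Coinvariants are exact on semisimple $\g_0$-modules, so its first page is $F(H_*(C))$. Since $\g\subset\g(A)$, the action of $\g$ on $H_*(C)$ is trivial. Hence this page is $F(K)\ot H_*(C)$. By Lemma \ref{koszul} the second page is $H_*(C)$, and the identification is induced by $\iota$.
\end{proof}

Taking the differentials in another order gives a description of the homology in all degrees. Its first term is the complex of Loday and Quillen, and the others are the corrections caused by the odd part of $V$.

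\begin{thm}\label{ss}
There is a natural spectral sequence converging to $H_*(\mfgl_{m|n}(A);N)$ whose third page, in total degree $k$, is
$$H_k(D^{(n)})\ \oplus\bigoplus_{\emptyset\ne I\subset\{1,\dots,n\}}H_{k-\|I\|}\big(D^{(n)}/D^{(n-\min I)}\big).$$
The group $H_p$ indexed by $I$ has filtration degree $2p-|I|$, with $I=\emptyset$ for the first summand. The same page without its first summand belongs to a spectral sequence converging to the homology of $Z=\Ker\pi$.
\end{thm}

\begin{proof}
Give $y_I\ot C_q(\g,\g_0;C_p)$ the weight $2p-|I|$. The operators $\partial_\g$, $\kappa$ and the differential $\partial$ of $C$ lower the weight by $0$, $1$ and $2$. So the weight defines an increasing filtration of $F(C)$, finite in each total degree. By Lemma \ref{model} its spectral sequence converges to $H_*(C)$.

The first page is $Y\ot H_*(\g,\g_0;C_*)$, with differential $\kappa$. By \eqref{dec} and Lemmas \ref{coinv} and \ref{koszul}, the second page is
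$$D^{(n)}\oplus\bigoplus_{I\ne\emptyset}y_I\ot D^{(n)}/D^{(n-\min I)},$$
and it is spanned by classes of elements $y_I\ot x$ with $x\in C_0(\g,\g_0;C)$. Both $\partial_\g$ and $\kappa$ kill such an element. So its total differential is $\pm y_I\ot\partial x$, and the second differential is induced by that of $D^{(n)}$. This gives the third page.

Finally, filter $C_\g$ by $2p$. On the first page, $\pi$ is the projection onto the direct summand $1\ot C_\g$ of the $\kappa$-complex. So the first two pages for $Z$ are those for $F(C)$ with this summand removed. The elements $y_I\ot x$ with $I\neq\emptyset$ lie in $Z$, and the same computation applies.
\end{proof}

We can now compare $\mfgl_{m|n}(A)$ with $\mfgl_{m-n}(A)$. When $m=n$, the latter is the zero Lie algebra.

\begin{thm}\label{per}
For $k\le2m$ there are natural isomorphisms
$$R^{m|n}_k(A;N)\cong H_{k-2n}(D/D^{(0)})\cong R^{\delta|0}_{k-2n}(A;N).$$
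If $n\ge1$, there is also a natural exact sequence
\begin{equation}\label{edge}
D_{(2^{\delta+2})}(A)\xrightarrow{\ \varphi\ }R^{\delta|0}_{2\delta+1}(A)\to R^{m|n}_{2m+1}(A)\to0 .
\end{equation}
\end{thm}

\begin{proof}
If $n=0$, then $Z=0$, and Lemma \ref{model} gives $R^{\delta|0}_k(A;N)=H_k(D/D^{(0)})$ for all $k$. Let $n\ge1$. The factorization $F(C)\to D^{(n)}\subset D$ gives an exact sequence
\begin{equation}\label{oct}
H_{k+1}(D/D^{(n)})\to H_{k-1}(Z)\to R^{m|n}_k(A;N)\to H_k(D/D^{(n)}).
\end{equation}
By \eqref{size}, the complex $D/D^{(n)}$ vanishes in degrees below $(m+1)(n+1)$, and this number is at least $2m+2$. So $R_k^{m|n}(A;N)\cong H_{k-1}(Z)$ for $k\le2m$.

Consider the spectral sequence for $Z$. Let $I\ne\{n\}$ be nonempty, and put $j=n+1-\min I\ge2$. The corresponding complex is $D^{(n)}/D^{(j-1)}$. By \eqref{size} it contributes only in total degrees at least
$$j(\delta+j)+\|I\|\ \ge\ 2(\delta+j)+2(n-j)+1=2m+1 .$$
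Equality requires $I=\{n-1\}$, and the contribution in degree $2m+1$ is then a quotient of $D_{(2^{\delta+2})}(A)\ot N$. So in total degrees $\le2m$ only $I=\{n\}$ occurs. Consecutive terms with $I=\{n\}$ differ in filtration degree by two, so no later differential joins them. Hence, for $k\le2m$,
$$H_{k-1}(Z)\cong H_{k-2n}(D^{(n)}/D^{(0)})=H_{k-2n}(D/D^{(0)}).$$

Now let $k=2m+1$ and $N=K$. The only term of total degree $2m$ is $H_{2\delta+1}(D/D^{(0)})$. If $n\ge2$, then $H_{2m}(Z)$ is its quotient by the differential from the term $I=\{n-1\}$, and the outer groups in \eqref{oct} vanish. If $n=1$, then $H_{2m}(Z)$ equals this term, the last group in \eqref{oct} vanishes, and the first is a quotient of $D_{(2^{\delta+2})}(A)$. Both cases give \eqref{edge}.
\end{proof}

The Loday--Quillen--Tsygan theorem for supermatrices is the lowest part of this periodicity.

\begin{thm}\label{lqt}
The map $\theta:C_*(\mfgl_{m|n}(A);N)\to D(A;N)$ is $(m+n)$-connected. In particular,
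$$H_k(\mfgl_{m|n}(A))\to\mcH_k(A)$$
is bijective for $k<m+n$ and surjective for $k=m+n$.
\end{thm}

\begin{proof}
If $k\le m+n$, then $k\le2m$ and $k-2n\le\delta$. By \eqref{size}, $D/D^{(0)}$ vanishes in degrees $\le\delta$. So $R_k^{m|n}(A;N)=0$ by Theorem \ref{per}.
\end{proof}

\section{The first obstruction to stability}

In this section $N=K$. We compute $R^{m|n}_{m+n+1}(A)$, and then its effect on the homology when $A$ is commutative. For such $A$ we write $\Omega^*_A$ for the algebraic de Rham complex and $H^*_\dR(A)$ for its cohomology.

\subsection{The case $m>n$}

By periodicity, this case is a computation for ordinary matrices; compare \cite[\S6]{LQ} and \cite[\S10.3]{L}.

\begin{defn}
The \textit{additive Milnor $K$-group} $K^+_s(A)$ is the part of degree $s$ in the quotient of $\Lambda A$ by the ideal generated by the elements
$$[a,b],\qquad ab\wedge c+bc\wedge a+ca\wedge b\qquad(a,b,c\in A).$$
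\end{defn}

\begin{thm}\label{milnor}
If $m>n$, then $R^{m|n}_{m+n+1}(A)\cong K^+_{\delta+1}(A)$, naturally in $A$. For commutative $A$ this group is $\Omega^\delta_A/d\Omega_A^{\delta-1}$.
\end{thm}

\begin{proof}
Since $m+n+1\le2m$, the group is $H_{\delta+1}(D/D^{(0)})$. Let $\epsilon:D(A)\to\Lambda A$ be the algebra homomorphism
$$\sigma\ot a_1\ot\dots\ot a_p\mapsto\sgn(\sigma)\,a_1\wedge\dots\wedge a_p.$$
The lowest term of $D/D^{(0)}$ is $D_{(1^{\delta+1})}(A)$, which $\epsilon$ identifies with $\Lambda^{\delta+1}A$. So our group is $\Lambda^{\delta+1}A/\epsilon(\partial D_{\delta+2}(A))$. The differential is a derivation and kills words of length one. Hence $\epsilon(\partial D(A))$ is the ideal generated by the elements $\epsilon\,\partial(a_1,\dots,a_p)$.

Let $w_{ij}$ be obtained from $a_1\wedge\dots\wedge a_p$ by moving $a_i,a_j$ to the front, with the sign of this permutation, and replacing $a_i\wedge a_j$ by $a_ia_j$. Up to sign, $\epsilon\,\partial(a_1,\dots,a_p)$ is $w_{12}+\dots+w_{p-1,p}+w_{p1}$. For $p=2,3$ these are the two defining relations. For larger $p$ the sum equals
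$$\sum_{i=2}^{p-1}(w_{1i}+w_{i,i+1}+w_{i+1,1})-\sum_{i=3}^{p-1}(w_{1i}+w_{i1}),$$
which lies in the ideal that they generate.

For commutative $A$ the relations read $a\wedge bc=ab\wedge c+ac\wedge b$, and they imply $a\wedge1=0$. So $a_0\,da_1\cdots da_\delta\mapsto a_0\wedge\dots\wedge a_\delta$ is well defined on $\Omega^\delta_A/d\Omega_A^{\delta-1}$. Conversely, modulo exact forms, $a_0\,da_1\cdots da_\delta$ is alternating in $a_0,\dots,a_\delta$ and satisfies the relations. This gives the inverse.
\end{proof}

\subsection{The case $m=n$}

Here the first obstruction lies one degree beyond the range of periodicity. The answer is a quotient that appears in the work of Feigin and Shoikhet \cite{FS} on lower central series. For $A=M_2(K)$ it differs from $R_1^{0|0}(A)=\HC_0(A)$, so the bound $2m$ in Theorem \ref{per} cannot be raised in general.

\begin{thm}\label{equal}
For $n\ge1$ there is a natural isomorphism
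$$R^{n|n}_{2n+1}(A)\cong A\big/\big([A,A]+A[A,[A,A]]\big).$$
\end{thm}

\begin{proof}
By \eqref{edge}, the group is the cokernel of a natural map $\varphi:D_{(2,2)}(A)\to A/[A,A]$. Let $B$ be the free unital algebra on even generators $x_1,\dots,x_4$. Let $U\subset D_{(2,2)}(B)$ consist of the elements $u\ot x_1\ot\dots\ot x_4$ with $u\in e_{(2,2)}K[\mfS_4]$, and put $J=\varphi(U)$. Rescaling the generators shows that $J$ lies in the multilinear part of $B/[B,B]$, which has the six cyclic words in $x_1,\dots,x_4$ as a basis.

By naturality, the image of $\varphi$ for any $A$ is spanned by the values of $J$ in $A$. This includes odd arguments. Indeed, our complexes involve $A$ only through its tensor powers, its product and permutations of factors. So their multilinear parts for a free superalgebra depend on the parities of the generators only through the sign rule.

The group $\mfS_4$ permutes the generators, and
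$$U\cong\End(S^{(2,2)})\ot\sgn\cong S^{(4)}\oplus S^{(2,2)}\oplus S^{(1^4)}.$$
The cyclic words span the permutation module on $\mfS_4/(\Z/4\Z)$, which is $S^{(4)}\oplus S^{(2,2)}\oplus S^{(2,1,1)}$. Hence $J\subset S^{(4)}\oplus S^{(2,2)}$. Two examples now determine $J$.

First let $A=K$. Then $\mcH_*(K)$ is an exterior algebra on generators of all odd positive degrees. By \eqref{fuks}, $\theta$ is not surjective in degree $2n+1$. So $R^{n|n}_{2n+1}(K)\ne0$, and $J$ vanishes at $x_1=\dots=x_4=1$. Therefore $J$ does not contain $S^{(4)}$, which is spanned by the sum of the six words.

Next let $A=M_2(K)$, so that $\mfgl_{n|n}(A)=\mfgl_{2n|2n}(K)$. The generalized trace $\Cyc(A)\to\Cyc(K)$ is a quasi-isomorphism \cite[\S2.2]{L} and is compatible with $\theta$. Thus $R^{n|n}_{2n+1}(A)=R^{2n|2n}_{2n+1}(K)$, which is zero by Theorem \ref{lqt}. Since $A/[A,A]\ne0$, we get $J\ne0$. Hence $J=S^{(2,2)}$.

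The class of $[x_1,x_2][x_3,x_4]$ is nonzero, and it equals the class of $x_1[x_2,[x_3,x_4]]$. Up to sign it has three translates under $\mfS_4$, and the Jacobi identity is a linear relation among them. So it generates a nontrivial submodule of dimension at most two, which must be $J$. Its values span the image of $A[A,[A,A]]$ in $A/[A,A]$.
\end{proof}

\subsection{Commutative algebras}

Let $n\ge1$, and let $A$ be commutative and purely even. The last two theorems give
$$R^{m|n}_{m+n+1}(A)\cong\Omega_A^\delta/d\Omega_A^{\delta-1},$$
where $\Omega^{-1}_A=0$. We will identify the map $\rho$ of \eqref{les} with a Chern--Simons class.

For a finite dimensional Lie superalgebra $\mfk$, let $W(\mfk)=\Lambda\mfk^*\ot\Sym\mfk^*$ be its Weil algebra, with connection generators of degree one and curvature generators of degree two. It has no cohomology in positive degrees. Let $W_\delta(\mfk)$ be its quotient by the ideal generated by $\Sym^{\delta+1}\mfk^*$.

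\begin{lem}\label{weil}
The restriction $W_\delta(\g)\to W_\delta(\mfgl_m)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Filtering by the degree in the curvature, it suffices to show that
$$H^*(\g;\Sym^s\g^*)\to H^*(\mfgl_m;\Sym^s\mfgl_m^*)$$
is bijective for $s\le\delta$. Every partition $\la$ of $s$ has $j(\la)=0$. By Proposition \ref{ext}, the inclusion $M^\g\subset M$ induces an isomorphism on $H^*(\g,\g_0;-)$ for $M=\End(V^{\ot s})$, and hence for its direct summand $M=\Sym^s\g^*$. The Hochschild--Serre spectral sequence $H^*(\g,\g_0;M)\ot H^*(\g_0)\Rightarrow H^*(\g;M)$ then gives $H^*(\g;M)=H^*(\g)\ot M^\g$. The same formula holds for $\mfgl_m$. By \eqref{sw}, in both cases the invariants have the basis $\prod_i\str(X^{\nu_i})$, where $\nu$ runs over the partitions of $s$. Now apply \eqref{fuks}.
\end{proof}

Let $\mfk\ot A$ act trivially on $\Omega_A^*$. The identity map of $\mfk\ot A$ is a $\mfk$-valued element $\omega$ of degree one in the commutative differential graded algebra $C^*(\mfk\ot A;\Omega_A^*)$. By the Maurer--Cartan equation, its curvature is its de Rham differential. So $\omega$ defines a homomorphism $W(\mfk)\to C^*(\mfk\ot A;\Omega^*_A)$ which takes curvature degree to form degree. Since $2m+1=(m+n+1)+\delta$, a cocycle $u$ of degree $2m+1$ in $W_\delta(\mfk)$ gives a natural map
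$$u_*:H_{m+n+1}(\mfk\ot A)\to H^\delta(\Omega_A^*/\Omega_A^{>\delta})=\Omega_A^\delta/d\Omega_A^{\delta-1}.$$

For an invariant polynomial $f$ of positive degree, let $\cs(f)\in W(\mfk)$ be an element with differential $f$. It is unique up to a coboundary. If $f$ has degree $m+1$, then $\cs(f)$ is a cocycle in $W_{\delta+1}(\mfk)$, because $m\ge\delta+1$. So $\cs(f)_*$ takes values in $H^\delta_\dR(A)$. By the Chern--Simons formula, it is a nonzero multiple of the antisymmetrization of
$$f\big(\xi_0,[\xi_1,\xi_2],\dots,[\xi_{2n-1},\xi_{2n}],d\xi_{2n+1},\dots,d\xi_{m+n}\big).$$
We use the following known fact about this cocycle; see \cite[\S1 and Proposition 2.3]{Te}, where it is attributed to Feigin. If $A$ is smooth and $f=\tr X^{m+1}$, then $\cs(f)_*$ maps the primitive part of $H_{m+n+1}(\mfgl_\infty(A))$ onto $H^\delta_\dR(A)$. It is stated there over $\mathbb C$. It holds over $K$, since it is unaffected by field extension and $A$ is defined over a finitely generated field.

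\begin{thm}\label{smooth}
Let $m\ge n\ge1$, and let $A$ be a smooth commutative $K$-algebra. There are exact sequences
\begin{gather*}
0\to d\Omega_A^{m-n}\to H_{m+n}(\mfgl_{m|n}(A))\to\mcH_{m+n}(A)\to0,\\
H_{m+n+1}(\mfgl_{m|n}(A))\to\mcH_{m+n+1}(A)\to H_\dR^{m-n}(A)\to0 .
\end{gather*}
\end{thm}

\begin{proof}
By \eqref{les} and Theorem \ref{lqt}, it suffices to show that $\rho:\mcH_{m+n+1}(A)\to\Omega_A^\delta/d\Omega_A^{\delta-1}$ has image $H^\delta_\dR(A)$. Let $\mfk=\mfgl_{l|n}\supset\g$, where $l\ge m+n+2$. For every commutative $A$, Theorem \ref{lqt} identifies $\rho$ with the map
$$H_{m+n+1}(\mfk\ot A)\to H_{m+n+1}\big(C_*(\mfk\ot A)/C_*(\g\ot A)\big).$$
Write the elementary symmetric function of degree $m+1$ in terms of power sums, and substitute $\str X^s$ for the $s$th power sum. This gives an invariant polynomial $e$ on $\mfk$ which vanishes on $\mfgl_m$. So the restriction of $\cs(e)$ to $W(\mfgl_m)$ is closed, hence exact. By Lemma \ref{weil}, its restriction to $W_\delta(\g)$ is the differential of an element $v$. The pair $(\cs(e),v)$ is a relative cocycle. It defines a natural map
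$$\psi:R^{m|n}_{m+n+1}(A)\to\Omega_A^\delta/d\Omega_A^{\delta-1}\qquad\text{with}\qquad\psi\rho=\cs(e)_* .$$
Thus $\psi$ is a natural endomorphism of $\Omega_A^\delta/d\Omega_A^{\delta-1}$. For $A=K[x_0,\dots,x_\delta]$, the multilinear part of this space is spanned by $x_0\,dx_1\cdots dx_\delta$. The images of this form span the space for every $A$. So $\psi$ is multiplication by a scalar independent of $A$.

We have $e=\pm\frac1{m+1}\str X^{m+1}+\sum_i f_if_i'$, where the $f_i,f_i'$ are invariant polynomials of positive degrees $s_i,s_i'$. We may take $\cs(f_if_i')=f_i\,\cs(f'_i)$. The corresponding cochain is the cup product of a cocycle with values in $\Omega_A^{\ge s_i}$ and a cocycle with values in $\Omega_A^*/\Omega_A^{\ge s_i'}$. Both vanish on chains of degree zero, so their product vanishes on primitive homology classes. Restricting to $\mfgl_l(A)$ and using the fact quoted above, we see that $\cs(e)_*$ has image $H^\delta_\dR(A)$ for smooth $A$. This group is nonzero for Laurent polynomials in $\delta$ variables. So the scalar $\psi$ is nonzero, and $\rho$ has the same image as $\cs(e)_*$.
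\end{proof}

\begin{rem}
Let $A$ be the ring of Laurent polynomials in $m-n+1$ variables. Then $\theta$ is neither injective in degree $m+n$ nor surjective in degree $m+n+1$. So both bounds in Theorem \ref{lqt} are sharp for all $m\ge n\ge1$.
\end{rem}

\section{Homology of $\mfsl_{m|n}(A)$ and $\mfst_{m|n}(A)$}

In this section $A$ is again an arbitrary unital superalgebra and $m+n\ge3$. By \cite[\S3]{CS}, the Lie superalgebra $\mfs=\mfsl_{m|n}(A)$ is perfect and consists of the matrices with supertrace in $[A,A]$. Put
$$\mcH^{\ge s}_*(A)=\Sym\Big(\bigoplus_{i\ge s}\HC_i(A)[i+1]\Big).$$

\subsection{Homology of $\mfsl_{m|n}(A)$}

The diagonal subalgebra $\mfh\subset\g$ decomposes $C_*(\mfs)$ into weight subcomplexes $C_*(\mfs)_\nu$. Let $Q\subset\Cyc(A)$ be the subcomplex obtained by replacing $\Cyc_1(A)=A$ with $[A,A]$. Then $\theta$ maps $C_*(\mfs)$ into $\Sym Q$, whose homology is $\mcH_*^{\ge1}(A)$. By Lemma \ref{coinv} it kills all nonzero weights. We begin with weight zero.

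\begin{lem}\label{zero}
The map $\theta:C_*(\mfs)_0\to\Sym Q$ is $(m+n)$-connected.
\end{lem}

\begin{proof}
Let $\mfs^+$ be the kernel of $\str:\g(A)\to\mfa$, and let $Q^+$ be the kernel of the projection $\Cyc(A)\to\mfa[1]$. Take $N=U(\mfa)=\Sym\mfa$. By Shapiro's lemma, $C_*(\mfs^+)\to C_*(\g(A);N)$ is a quasi-isomorphism. The complex $D(A;N)$ is $\Sym(\Cyc(A)\oplus\mfa)$, where the differential maps $\Cyc_1(A)$ onto $\mfa$. So $\Sym Q^+\to D(A;N)$ is a quasi-isomorphism too. By Theorem \ref{lqt}, $\theta:C_*(\mfs^+)\to\Sym Q^+$ is $(m+n)$-connected. Since $\mfh\subset\mfs^+$, we may replace its source by $C_*(\mfs^+)_0$.

If $1\in[A,A]$, then $\mfs^+=\mfs$ and $Q^+=Q$, and we are done. Otherwise put $h=E_{11}\ot1$. We have direct sums of complexes
$$C_*(\mfs^+)_0=C_*(\mfs)_0\oplus h\wedge C_*(\mfs)_0,\qquad \Sym Q^+=\Sym Q\oplus(1)\cdot\Sym Q,$$
where $(1)\in\Cyc_1(A)$, and $\theta(h\wedge x)\equiv(1)\cdot\theta(x)$ modulo $\Sym Q$. So the map $\theta_k^+$ induced on $H_k$ is triangular. Its diagonal entries are the maps $\theta_k$ and $\theta_{k-1}$ induced by $C_*(\mfs)_0\to\Sym Q$. If $\theta^+_k$ is injective, so is $\theta_k$. If $\theta_k^+$ is surjective and $\theta_{k-1}$ is injective, then $\theta_k$ is surjective. The lemma follows.
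\end{proof}

Let $\chi\in\mfh^*$ be the restriction of the supertrace. Recall that $A_{\rm ab}=A/[A,A]A$ is the quotient of $A$ by the ideal generated by all supercommutators. The next lemma finds the first classes of nonzero weight. For $A=K$ they are dual to the determinants of the two odd blocks, as in \cite{Fe}.

\begin{lem}\label{ber}
If $m=n\ge2$, then $H_n(\mfs)_{\pm\chi}\cong A_{\rm ab}$, up to a shift of parity.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $\chi$. The projection $z$ onto $V_{\bar0}$ has $\chi(z)=n$. So chains of weight $\chi$ have degree at least $n$. In degree $n$ they have all their factors in $\g_1\ot A$. In degree $n+1$ they have $n$ such factors and one factor in $\mfs_0=\mfs\cap(\g_0\ot A)$. Hence $H_n(\mfs)_\chi$ is the part of weight $\chi$ in the coinvariants $\Lambda^n(\g_1\ot A)_{\mfs_0}$.

Up to a shift of parity, $\Lambda^n(\g_1\ot A)=\Sym^nM_n(A)$. The Lie superalgebra $\mfs_0$ consists of the pairs $(X,X')$ with $\tr X-\tr X'\in[A,A]$, acting on $M_n(A)$ by $u\mapsto Xu-uX'$. The coinvariants under $\mfsl_n(K)\oplus\mfsl_n(K)$ are
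$$\Lambda^nK^n\ot\Lambda^n(K^n)^*\ot\Sym^nA,$$
and they have weight $\chi$. So $H_n(\mfs)_\chi$ is spanned by the classes $\langle a_1,\dots,a_n\rangle$ of $E_{11}(a_1)\cdots E_{nn}(a_n)$, and these are symmetric in the $a_i$. Applying $(E_{12}(c),0)$ to $E_{21}(a_1)E_{22}(a_2)\cdots E_{nn}(a_n)$ gives
$$\langle ca_1,a_2,\dots,a_n\rangle=\langle a_1,ca_2,\dots,a_n\rangle .$$
Hence the classes $\langle a\rangle=\langle a,1,\dots,1\rangle$ span, and $\langle a,b,1,\dots,1\rangle=\langle ab\rangle$. The relation then gives $\langle cab\rangle=\langle acb\rangle$. So $a\mapsto\langle a\rangle$ is a surjection $A_{\rm ab}\to H_n(\mfs)_\chi$.

The polarized determinant $\Sym^nM_n(A)\to A_{\rm ab}$ sends $E_{11}(a_1)\cdots E_{nn}(a_n)$ to $a_1\cdots a_n$. The action of $(X,X')$ multiplies it by $\tr X-\tr X'$, which is zero in $A_{\rm ab}$. So it factors through the coinvariants and is inverse to our surjection.
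\end{proof}

\begin{thm}\label{sl}
Let $m+n\geq3$.
\begin{enumerate}
\item If $m>n$, then $H_k(\mfsl_{m|n}(A))\to\mcH_k^{\ge1}(A)$ is bijective for $k<m+n$ and surjective for $k=m+n$.
\item If $m=n$, the same holds for the part of weight zero. Moreover, $H_k(\mfsl_{n|n}(A))\cong\mcH^{\ge1}_k(A)$ for $k<n$, and, up to the parity of the last two summands,
$$H_n(\mfsl_{n|n}(A))\cong\mcH^{\ge1}_n(A)\oplus A_{\rm ab}\oplus A_{\rm ab}.$$
\end{enumerate}
\end{thm}

\begin{proof}
The kernel of $\chi$ lies in $\mfs$ and acts trivially on $H_*(\mfs)$. So every weight of $H_*(\mfs)$ is $t\chi$ with $t\in\Z$. The identity matrix acts by zero, so $t(m-n)=0$. If $m=n$, chains of weight $t\chi$ have degree at least $|t|n$. Now apply Lemmas \ref{zero} and \ref{ber}.
\end{proof}

\begin{rem}
Since $\mcH_2^{\ge1}(A)=\HC_1(A)$, the case $k=2$ recovers the kernels of the universal central extensions in \cite{CS}, including the exceptional one. That paper allows any ground ring containing $\frac12$, whereas our arguments need characteristic zero.
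\end{rem}

\subsection{Homology of $\mfst_{m|n}(A)$}

Let $\widehat\mfs$ be the universal central extension of $\mfs$. By \cite[Theorems 6.1 and 7.1]{CS}, it is the Steinberg Lie superalgebra $\mfst_{m|n}(A)$ when $m+n\ge5$ or $(m|n)=(2|1),(3|1)$.

\begin{thm}\label{st}
Put $c=m+n$ if $m>n$ and $c=n$ if $m=n$, and assume $c\ge3$. Then $H_k(\widehat\mfs)\cong\mcH_k^{\ge2}(A)$ for $k<c$. In particular,
$$H_3(\mfst_{m|n}(A))\cong\HC_2(A)$$
for $(m|n)=(3|1)$, and for all $(m|n)\ne(3|3)$ with $m+n\ge5$.
\end{thm}

\begin{proof}
Choose a chain map $Q\to H_*(Q)$ inducing the identity on homology. Composing $\theta$ with its symmetric algebra gives a map of differential graded coalgebras $C_*(\mfs)\to\mcH_*^{\ge1}(A)$. It is $c$-connected by Theorem \ref{sl}. Its component $\gamma:\Lambda^2\mfs\to\HC_1(A)$ is a $2$-cocycle which induces an isomorphism $H_2(\mfs)\cong\HC_1(A)$. Since $\mfs$ is perfect, $\gamma$ defines the universal central extension.

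Thus $C_*(\widehat\mfs)=C_*(\mfs)\ot\Sym(\HC_1(A)[1])$, where the differential has an extra term that splits off a factor in $\Lambda^2\mfs$ and applies $\gamma$. Our coalgebra map therefore extends to a chain map
$$C_*(\widehat\mfs)\to\mcH_*^{\ge1}(A)\ot\Sym(\HC_1(A)[1]).$$
The differential of the target maps $\HC_1(A)[2]$ identically to $\HC_1(A)[1]$, so its homology is $\mcH_*^{\ge2}(A)$. Filter both sides by the degree in the second factor. The filtration is finite in each degree and the associated graded map is $c$-connected. Hence so is the map itself.
\end{proof}

\end{document}
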